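\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ave}{\operatorname{ave}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The exact threshold for dimension estimation in the high-dimensional PCA model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine when the signal dimension of a spiked covariance model can be estimated consistently, for $p$ proportional to $n$. Suppose that there are at most $K_n$ spikes, each at least $1-\varepsilon_n$ times the Baik--Ben Arous--P\'ech\'e threshold. We prove that a uniformly consistent estimator exists if and only if $\varepsilon_n\log(K_n+1)\to0$. Here $K_n$ may be as large as $n$ divided by a fixed power of $\log n$. In particular, spikes at the threshold, and slightly below it, can be counted exactly. The estimator needs only four moments, does not know the mean or the noise variance, and permits repeated and arbitrarily large spikes.
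\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the estimation of the number $d$ of signal components in principal component analysis, from $n$ observations whose dimension $p$ satisfies $p/n\to\gamma_p\in(0,\infty)$. We ask how weak the signal may be. Write $\sigma^2$ for the noise variance and $\lambda_d+\sigma^2$ for the smallest signal eigenvalue.

Our starting point is the estimator of \citet{RV}, a high-dimensional correction of the predictor augmentation of \citet{LL}. It appends about $\gamma_rn$ artificial noise variables to the data. Their Theorem~4 and Corollary~1 prove consistency when $\lambda_d>\sigma^2\sqrt{\gamma_p+\gamma_r}$, for Gaussian data with known $\sigma^2$ and a fixed number of fixed, distinct spikes. Eigenvalue gaps and information criteria reach all $\lambda_d>\sigma^2\sqrt{\gamma_p}$, that is, all spikes strictly above the transition of \citet{BBP}; see \citet{PY} and \citet{CMC}. In that regime \citet{HZGZ} allow $d=o(n^{1/3})$ for Gaussian data and $d=o(n^{1/4})$ under four moments. For bounded $d$, the outlier estimates of \citet{BKYY} let the margin above the transition shrink to $n^{-1/3+\delta}$. All these results rely on each spike producing an outlying sample eigenvalue.

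The rest of the spectrum also carries information. \citet{OMH} showed that a fixed spike below the transition cannot be detected consistently, but that it can be detected with nontrivial power, which improves as the spike approaches the transition. For one critical spike in a Wigner matrix the likelihood ratio degenerates \citep{Landon,JKOP}. Closest to our problem, \citet{JCL} estimate the rank by a linear spectral statistic when all spikes have the same subcritical strength, with an error probability that does not vanish. These works do not count spikes of unknown and unequal strengths.

We make two contributions. (i) For every sequence $s_n\to0$, we construct an estimator that is consistent uniformly under the condition
\begin{equation}\label{eq:intro}
\lambda_d\ \ge\ \sigma^2\sqrt{p/n}\,\Big\{1-\frac{s_n}{\log(d+1)}\Big\},
\end{equation}
for $d$ up to $n$ divided by a power of $\log n$. Gaussianity, knowledge of $\sigma^2$, and distinctness or boundedness of the spikes are not needed. (ii) We show that $s_n$ cannot be replaced by any positive constant, however small, for any estimator and any rate of growth of $d$. For the fixed parameters considered by \citet{RV}, the exact condition is therefore $\lambda_d\ge\sigma^2\sqrt{\gamma_p}$, with equality allowed.

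The estimator approximates the rank by the trace of a polynomial, which is then estimated without bias. This general strategy, with a dual construction for the lower bound, is familiar from functional estimation, and in particular from the work of \citet{WY} on support size. Unbiased estimation of traces by sums over cycles was used by \citet{KV}, and \citet{BM} relate such sums to likelihood ratios in spiked models. The additional ingredient here is that the variance is controlled by the Dirichlet energy of the polynomial on the unit disc, even in the presence of many spikes. A polynomial can rise from $0$ to $1$ on $[0,1]$, and then stay flat, with arbitrarily small energy.

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:asymp} bounds the fluctuations of the trace statistics. The lower bound is in Section~\ref{sec:lower}. The estimator and the main result, Corollary~\ref{cor:iff}, are in Section~\ref{sec:estimator}. All proofs are collected in Appendix~\ref{app}.

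\section{Model and the minimax error}\label{sec:model}

Let $p=p_n$ with $p/n\to\gamma_p\in(0,\infty)$, and fix $\kappa\ge3$. We observe
\begin{equation}\label{eq:model}
x_i=\mu+\Gamma z_i,\quad i=1,\dots,n,\qquad
\Sigma:=\Gamma\Gamma^\top=\sigma^2I_p+U\Lambda U^\top .
\end{equation}
The $z_i$ are i.i.d.\ vectors in $\mathbb R^q$, where $p\le q\le2p$. Their coordinates are independent, with mean $0$, variance $1$ and fourth moment at most $\kappa$. The matrix $U$ has $d<p$ orthonormal columns, $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$ with $\lambda_1\ge\dots\ge\lambda_d>0$, and $\sigma>0$. We allow $d=0$. All parameters, including the law of $z_i$, are unknown and may depend on $n$. We measure the spikes in units of the transition point,
\[
\theta_j:=\frac{\lambda_j}{\sigma^2\sqrt{p/n}} .
\]

For an integer $K\ge1$ and $\varepsilon\in[0,1)$, define the minimax error
\[
\mathcal R_n(K,\varepsilon):=\inf_{\hat d}\ \sup\ \Prob(\hat d\ne d).
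\]
The supremum is over all models \eqref{eq:model} with $d\le K$ and $\theta_j\ge1-\varepsilon$ for every $j\le d$. The infimum includes randomized estimators, and so covers every form of data augmentation. Our positive results use the following bound on the dimension.

\begin{assumption}\label{assu:K}
We have $d\le K_n$ for a given integer $1\le K_n\le n/(\log n)^{700}$.
\end{assumption}

No attempt has been made to reduce the exponent. Throughout, $C$ denotes a constant that depends only on $\kappa$ and $\gamma_p$ and may change between occurrences. Statements for large $n$ hold uniformly over the model parameters.

\section{Asymptotics of trace statistics}\label{sec:asymp}

Set
\[
\ell=\lceil\log(K_n+1)+\log\log n\rceil,\qquad M=\ell^6,\qquad L=\ell^{27},\qquad J=L^2 .
\]
Then $\ell\to\infty$, and Assumption~\ref{assu:K} gives, for large $n$,
\begin{equation}\label{eq:size}
K_nL^{23}\le n .
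\end{equation}

A polynomial cannot stay flat on an unbounded interval, so we first shrink the large spikes, using a vanishing fraction of the sample. Let $n_0=\lceil n/\ell^2\rceil$, call $x_1,\dots,x_{2n_0}$ the pilot sample, and put
\begin{gather*}
S_0=\frac1{2n_0}\sum_{i=1}^{n_0}(x_{2i}-x_{2i-1})(x_{2i}-x_{2i-1})^\top,\\
\hat\sigma^2=\frac1p\sum_{j>K_n}\tau_j(S_0),\qquad
B=\Big(I_p+\frac{S_0}{\ell^5\hat\sigma^2}\Big)^{-1/2},
\end{gather*}
where $\tau_j$ denotes the $j$th largest eigenvalue. From the other observations, form $J$ disjoint blocks of size $m+1=\lfloor(n-2n_0)/J\rfloor$. Let $S_1,\dots,S_J$ be their centered sample covariance matrices, with divisor $m$. Put $n_1=Jm$, so that $n_1/n=1-O(\ell^{-2})$, and $v=\hat\sigma^2\sqrt{p/n_1}$. For a trial value $t$ of the noise variance, define
\[
Y_b(t)=B(S_b-tI_p)B/v,\qquad A(t)=B(\Sigma-tI_p)B/v .
\]
The matrix $A(\sigma^2)$ has rank $d$. The first lemma says that its eigenvalues are at most $M$, and that the weak spikes have lost almost nothing.

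\begin{lemma}\label{lem:pilot}
Under Assumption~\ref{assu:K}, for large $n$ there is an event $\Omega_n$, determined by the pilot sample and of probability at least $1-C\ell^{-1/2}$, on which $|\hat\sigma^2/\sigma^2-1|\le L^{-10}$ and the following hold whenever $|t/\sigma^2-1|\le L^{-5}$.
\begin{itemize}
\item[(i)] The $d$ largest eigenvalues of $A(t)$ lie in $[\min\{\theta_d,1\}-C\ell^{-2},\,M]$.
\item[(ii)] The other eigenvalues lie in $[-CL^{-5},CL^{-5}]$, and vanish if $t=\sigma^2$.
\end{itemize}
\end{lemma}

For a real polynomial $F(\theta)=\sum_{k=1}^La_k\theta^k$, let
\[
T_F(t)=\sum_{k=1}^La_k\,\ave\tr\{Y_{b_1}(t)\cdots Y_{b_k}(t)\},
\]
where $\ave$ is the average over ordered tuples of distinct block indices. Given the pilot sample, $T_F(t)$ has mean $\tr F(A(t))$. Its fluctuations are controlled by the Dirichlet energy
\[
\mathcal E(F):=\sum_kk|a_k|^2=\frac1\pi\int_{|\theta|<1}|F'(\theta)|^2 ,
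\]
the integral being with respect to area.

\begin{theorem}\label{thm:variance}
Suppose that Assumption~\ref{assu:K} holds and that $|F|\le C_0$ on $\mathcal K:=\{\theta\in\mathbb C:|\theta|\le1\}\cup[1,M]$. Then, for large $n$ and on $\Omega_n$,
\[
\E\Big[\sup_{|t/\sigma^2-1|\le2L^{-9}}\big\{T_F(t)-\tr F(A(t))\big\}^2\ \Big|\ \text{pilot sample}\Big]
\le C\{\mathcal E(F)+L^{-1}\},
\]
where $C$ may also depend on $C_0$.
\end{theorem}

The spikes do not appear on the right-hand side. This is what allows $d$ to be almost proportional to $n$.

\section{When is every estimator inconsistent?}\label{sec:lower}

For fixed $\varepsilon>0$, the contiguity result of \citet{OMH} already rules out consistency. That argument gives nothing as $\varepsilon\to0$, since a single spike then becomes detectable. The next result shows that a detectable spike can still be concealed by small changes in the strengths of many others.

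\begin{theorem}\label{thm:lower}
For large $n$, all $1\le K<p$ and all $\varepsilon\in[n^{-1/4},1)$,
\[
\mathcal R_n(K,\varepsilon)\ \ge\ \frac15\big\{1-(K+1)^{-\varepsilon/42}\big\}.
\]
The bound remains true if the data are known to be Gaussian with $\mu=0$ and $\sigma=1$.
\end{theorem}

\section{Estimator of $d$ consistent at the threshold}\label{sec:estimator}

To count the spikes, we need a polynomial that is nonnegative on $\mathbb R$, vanishes at zero, is very close to one on the range of the spikes, and has small energy.

\begin{lemma}\label{lem:poly}
For large $\ell$ and every $s\in[1/\ell,1/4]$, there is an explicit real polynomial $F_s$ of degree at most $L$ such that
\begin{itemize}
\item[(i)] $F_s(0)=0$, $F_s\ge0$ on $\mathbb R$, and $|F_s|\le C$ on $\mathcal K$;
\item[(ii)] $\mathcal E(F_s)\le C/\log(1/s)$;
\item[(iii)] for every $\varepsilon\in[\ell^{-2},1/2]$ and $\theta\in[1-\varepsilon,M]$,
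\[
|F_s(\theta)-1|\le C\big\{e^{-\sqrt s/(6\varepsilon)}+e^{-\ell^2/3}\big\}.
\]
\end{itemize}
\end{lemma}

Given a nonnegative sequence $s_n\to0$, put $s=\max\{s_n,1/\ell\}$. Our estimator is
\begin{equation}\label{eq:estimator}
\hat d_n:=\text{the integer nearest to }\min_{|t/\hat\sigma^2-1|\le L^{-9}}T_{F_s}(t),
\end{equation}
with ties broken arbitrarily and $\hat d_n=0$ if $\hat\sigma=0$. The minimization deals with the unknown noise variance. As $F_s\ge0$, the $p-d$ noise eigenvalues can only increase $\tr F_s(A(t))$, and they contribute nothing at $t=\sigma^2$.

\begin{theorem}\label{thm:upper}
Let $s_n\to0$. For large $n$, every model \eqref{eq:model} that satisfies Assumption~\ref{assu:K}, and either $d=0$ or \eqref{eq:intro}, has
\[
\Prob(\hat d_n\ne d)\le\frac{C}{\log(1/s)} .
\]
In particular, $\hat d_n$ is uniformly consistent over these models.
\end{theorem}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together give our main result.

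\begin{corollary}\label{cor:iff}
Let $1\le K_n\le n/(\log n)^{700}$ and $\varepsilon_n\in[0,1)$. Then
\[
\mathcal R_n(K_n,\varepsilon_n)\to0\quad\Longleftrightarrow\quad\varepsilon_n\log(K_n+1)\to0 .
\]
The same equivalence holds within the Gaussian model with known $\mu$ and $\sigma$.
\end{corollary}

For fixed parameters, as in \citet{RV}, this takes the following form.

\begin{corollary}\label{cor:fixed}
Given $\gamma_p$, a single estimator is consistent for all fixed $d,\sigma^2,\lambda_1,\dots,\lambda_d$ with $\lambda_d\ge\sigma^2\sqrt{\gamma_p}$. If $0<c<1$ and $K\ge1$, no estimator is uniformly consistent over the models with at most $K$ spikes, each at least $c\,\sigma^2\sqrt{\gamma_p}$.
\end{corollary}

\begin{remark}
For a set $I$ of blocks, let $X_I$ be the sum of the products of the $Y_b(t)$, $b\in I$, in all orders. As in color-coding \citep{AYZ}, we have $X_I=\sum_{b\in I}X_{I\setminus\{b\}}Y_b(t)$. Hence $T_F$, a polynomial in $t$ of degree at most $L$, can be computed with $\exp\{O(L\log L)\}$ matrix products. This costs $n^{3+o(1)}$ arithmetic operations if $K_n\le\exp\{(\log n)^{1/28}\}$, and quasi-polynomially many in general. Our tuning constants are far too large for realistic sample sizes. The role of \eqref{eq:estimator} is to establish the threshold, and we claim no finite-sample advantage for it.
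\end{remark}

\begin{remark}
Theorem~\ref{thm:lower} holds for all $K<p$. We do not determine the threshold in the remaining range $n/(\log n)^{700}<K_n<p$.
\end{remark}

\appendix

\section{Proofs of the main results}\label{app}

The estimator is invariant under shifts and rescaling of the data, so we take $\mu=0$ and $\sigma=1$. We write $K=K_n$ and assume that $n$ is large. Notation introduced within a proof is local to it. The symbols $\|\cdot\|$ and $\|\cdot\|_F$ denote the operator (or Euclidean) and Frobenius norms. Besides textbook inequalities, we use three results.

\begin{itemize}
\item[(F1)] \citep{Latala} A random matrix $Z$ with independent centered entries satisfies
\[
\E\|Z\|\le C\Big\{\max_i\Big(\sum_j\E Z_{ij}^2\Big)^{1/2}+\max_j\Big(\sum_i\E Z_{ij}^2\Big)^{1/2}+\Big(\sum_{i,j}\E Z_{ij}^4\Big)^{1/4}\Big\}.
\]
\item[(F2)] \citep{Oliveira} Let $y_1,\dots,y_N\in\mathbb R^d$ be i.i.d., with $\E y_1y_1^\top=I_d$ and $\E(u^\top y_1)^4\le\kappa$ for all unit vectors $u$. If $N\ge C\{d+\log(2/\delta)\}$, then $N^{-1}\sum_iy_iy_i^\top\succeq I_d/2$ with probability at least $1-\delta$.
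\item[(F3)] \citep{MS} Attach a complex $q\times q$ matrix $T_e$ to each edge $e=(x,y)$ of a connected multigraph with no cut edge, loops being allowed. Then $|\sum_i\prod_e(T_e)_{i(x)i(y)}|\le q\prod_e\|T_e\|$, where $i$ ranges over all maps from the vertices to $\{1,\dots,q\}$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:pilot}]
Write $S_0=\Gamma W\Gamma^\top$, where $W=ZZ^\top/n_0$ and $Z$ has columns $(z_{2i}-z_{2i-1})/\sqrt2$. The entries of $Z$ are independent and standardized, with fourth moments at most $\kappa$. Let $P=I_p-UU^\top$ and $V=\Gamma^\top U(I_d+\Lambda)^{-1/2}$. Then $V^\top V=I_d$, and $\Gamma^\top P\Gamma$ is an orthogonal projection of rank $p-d$. Let $\Omega_n$ be the event that
\[
\|W\|\le\ell^3,\qquad V^\top WV\succeq I_d/2,\qquad|\tr(PS_0P)-(p-d)|\le\ell^2 .
\]
By (F1), $\E\|Z\|\le C\sqrt n$, so the first condition fails with probability at most $C\ell^{-1/2}$. By (F2) and \eqref{eq:size}, the second fails with probability at most $1/\ell$. The trace in the third has mean $p-d$ and variance at most $\kappa p/n_0\le C\ell^2$, so the third fails with probability at most $C\ell^{-2}$. From now on we work on $\Omega_n$, where $S_0\preceq\ell^3\Sigma$.

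Ky Fan's inequality gives $p\hat\sigma^2\le\tr(PS_0P)$. Since $\tau_j(S_0)\ge\tau_j(PS_0P)$ and $\|PS_0P\|\le\ell^3$, we also have $p\hat\sigma^2\ge\tr(PS_0P)-K\ell^3$. Hence $|\hat\sigma^2-1|\le CK\ell^3/n\le L^{-10}$.

It follows that $B^{-2}\preceq I_p+2\Sigma/\ell^2$. The nonzero eigenvalues of $vA(1)=BU\Lambda U^\top B$ are the eigenvalues of
\[
\Lambda^{1/2}U^\top B^2U\Lambda^{1/2}\succeq\Lambda\{I_d+2(I_d+\Lambda)/\ell^2\}^{-1}.
\]
The function $\lambda\mapsto\lambda/\{1+2(1+\lambda)/\ell^2\}$ is increasing. Evaluating it at $\min\{\theta_d,1\}\sqrt{p/n}\le\lambda_d$ and dividing by $v$, we find that the $d$ nonzero eigenvalues of $A(1)$ are at least $\min\{\theta_d,1\}-C\ell^{-2}$.

For the upper bound, take $x\in\mathbb R^p$ and put $a=(I_d+\Lambda)^{1/2}U^\top x$. Then $\Gamma^\top x=Va+\Gamma^\top Px$, so
\[
(x^\top S_0x)^{1/2}=\|W^{1/2}\Gamma^\top x\|\ge\|a\|/\sqrt2-\ell^{3/2}\|x\| .
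\]
As $x^\top\Sigma x=\|a\|^2+\|Px\|^2$, we obtain $\Sigma\preceq4S_0+5\ell^3I_p\preceq8\ell^5B^{-2}$. Thus $\|A(1)\|\le8\ell^5/v\le M-1$. Finally, $\|A(t)-A(1)\|\le CL^{-5}$ because $\|B\|\le1$, and Weyl's inequality gives (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variance}]
Condition on a pilot sample in $\Omega_n$, and put $\Delta(t)=T_F(t)-\tr F(A(t))$. In Steps 1--4 we fix $t$ with $|t-1|\le L^{-5}$ and write $A=A(t)$. Its eigenvalues $\alpha_1\ge\dots\ge\alpha_p$ lie in $\mathcal K$.

\medskip\noindent\textbf{Step 1: orthogonal decomposition.}
All contour integrals are taken counterclockwise over the curve of points at distance $L^{-2}$ from $\mathcal K$. Its length is at most $CM\le CL$. Bernstein's growth inequalities say that a polynomial of degree $L$ bounded by one on the unit disc is at most $|\zeta|^L$ outside it, and that one bounded by one on $[-1,1]$ is at most $\max_\pm|\zeta\pm\sqrt{\zeta^2-1}|^L$. Applied to the disc and, after rescaling, to $[-1,M]$, they give $|F|\le C$ within distance $2L^{-2}$ of $\mathcal K$. By Cauchy's estimate,
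\begin{equation}\label{eq:contour}
\oint|F'(\zeta)|\,|d\zeta|\le CL^3 .
\end{equation}

Let $\Phi=B\Gamma/\sqrt v$. Then $Y_b=A+\xi_b$ with $\xi_b=\Phi\,\Xi_b\Phi^\top$, where $\Xi_b+I_q$ is the sample covariance matrix of the $z_i$ in block $b$. The $\Xi_b$ are i.i.d.\ and centered, and their entries satisfy
\begin{equation}\label{eq:cov}
m\,\E\,\Xi_{xy}\Xi_{x'y'}=\delta_{xx'}\delta_{yy'}+\delta_{xy'}\delta_{yx'}+\kappa_x1\{x=y=x'=y'\},
\end{equation}
where $\kappa_x=m(\E z_{1x}^4-3)/(m+1)\in[-2,\kappa-3]$.

Expand $T_F$ in the $\xi_b$, and let $\Delta_j$ collect the terms with $j$ such factors, so that $\Delta=\sum_{j=1}^L\Delta_j$. With $G=(\zeta I_p-A)^{-1}$ and $R(\zeta)=\Phi^\top G\Phi$, we have
\begin{align*}
\Delta_j&=\frac1{2\pi i}\oint F(\zeta)\,\ave\tr(G\xi_{b_1}G\cdots G\xi_{b_j}G)\,d\zeta\\
&=\frac1{2\pi i\,j}\oint F'(\zeta)\,\ave\tr(R\,\Xi_{b_1}\cdots R\,\Xi_{b_j})\,d\zeta .
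\end{align*}
The first line follows by expanding $G$ in powers of $A$ on a large circle. The second follows by integration by parts, since $G'=-G^2$ and the average is invariant under cyclic shifts of the indices.

Traces with different sets of block indices are uncorrelated. Hence $\E\Delta^2=\sum_j\E\Delta_j^2$ and
\begin{equation}\label{eq:second}
\E\Delta_j^2=\frac{1}{j^2(J)_jm^j}\,\frac1{(2\pi i)^2}\oint\!\!\oint F'(\zeta)F'(\tilde\zeta)\,N_j(\zeta,\tilde\zeta)\,d\zeta\,d\tilde\zeta .
\end{equation}
Here $(J)_j=J(J-1)\cdots(J-j+1)$ and, with $\tilde R=R(\tilde\zeta)$,
\[
N_j=m^j\sum_{\pi}\E\big\{\tr(R\,\Xi_1\cdots R\,\Xi_j)\tr(\tilde R\,\Xi_{\pi(1)}\cdots\tilde R\,\Xi_{\pi(j)})\big\},
\]
the sum being over permutations of $\{1,\dots,j\}$. Since $J=L^2$ and $j\le L$, we have $(J)_jm^j\ge n_1^j/2$.

\medskip\noindent\textbf{Step 2: bounds on $R$.}
We have $\Phi\Phi^\top=A+tB^2/v\preceq D:=A+tI_p/v$. Thus $\Phi=D^{1/2}Q$ for a real matrix $Q$ with $\|Q\|\le1$, and $R=Q^\top DGQ$. In an orthonormal eigenbasis of $A$, the matrix $DG/\sqrt{n_1}$ is diagonal, with entries
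\[
e_k(\zeta)=\frac{\alpha_k+t/v}{\sqrt{n_1}\,(\zeta-\alpha_k)} .
\]
On the contour, $|\zeta|\ge1$ and $|\zeta-\alpha_k|\ge L^{-2}$. By Lemma~\ref{lem:pilot}, $e_k=\{1+O(L^{-5})\}/(\sqrt p\,\zeta)$ for $k>d$, while $|e_k|\le L^3/\sqrt{n_1}$ for every $k$. Let $u=p^{-1/2}(1,\dots,1)^\top$. By \eqref{eq:size},
\[
\|e(\zeta)-u/\zeta\|^2\le CL^{-10}+CKL^6/n\le CL^{-10}.
\]
Consequently
\begin{equation}\label{eq:R}
\|R\|\le L^3,\qquad\|R\|_F^2\le n_1(1+CL^{-5}),
\end{equation}
and $\|e(\zeta)^{\otimes j}-\zeta^{-j}u^{\otimes j}\|\le CL^{-4}$ for $j\le L$. Define
\[
\Pi_j=n_1^{-j}\Big\|\frac1{2\pi i}\oint F'(\zeta)R(\zeta)^{\otimes j}\,d\zeta\Big\|_F^2 .
\]
The matrix $Q^{\otimes j}$ is a contraction that does not depend on $\zeta$, and $\frac1{2\pi i}\oint F'(\zeta)\zeta^{-j}d\zeta=ja_j$. With \eqref{eq:contour}, this gives
\begin{equation}\label{eq:Pi}
\Pi_j^{1/2}\le\Big\|\frac1{2\pi i}\oint F'(\zeta)e(\zeta)^{\otimes j}\,d\zeta\Big\|\le j|a_j|+C/L .
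\end{equation}

\medskip\noindent\textbf{Step 3: expansion of $N_j$ for $j\ge2$.}
Picture each trace in $N_j$ as a circle of $j$ slots, holding the $\Xi$'s, joined by $j$ edges, holding $R$ or $\tilde R$. Each slot has a left and a right index. By \eqref{eq:cov}, $N_j$ is a sum over \emph{configurations}. A configuration matches the slots of the two circles and gives each matched pair one of three types. A \emph{parallel} pair identifies left with left and right with right. A \emph{crossed} pair identifies left with right and right with left. A \emph{merged} pair identifies all four indices, with weight $\kappa_x$.

The identified indices are the vertices of a multigraph. At each vertex there are equally many ends of $R$-edges and of $\tilde R$-edges. Hence each component has equally many edges of the two kinds, and it has no cut edge because all degrees are even. Call a component, and its edges, \emph{regular} if it has just one edge of each kind. As $j\ge2$, a merged vertex meets two different $R$-edges. A regular component therefore has no merged vertex, and it contributes the factor $\tr(R\tilde R)$, both matrices being symmetric.

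A regular $R$-edge forces its two slots to be matched with two adjacent slots of the other circle, either in the same order with both pairs parallel, or in the reverse order with both pairs crossed. If all edges are regular, the partner and the type of one slot thus determine the configuration. There are at most $2j$ such configurations, each of value $\{\tr(R\tilde R)\}^j$. The double integral of this value in \eqref{eq:second}, including the factor $(2\pi i)^{-2}$, has modulus at most $n_1^j\Pi_j$.

Otherwise there are $r\ge2$ irregular edges in each circle. Deleting them cuts each circle into $r$ arcs. By the preceding paragraph, arcs are matched with arcs, and each matched pair of arcs is parallel, crossed, or (for single slots) merged. The number of these configurations is at most
\[
\binom jr^2r!\,3^r\le(3L^2)^r .
\]
Each has at most $r/2$ irregular components and at most $r$ merged vertices. Represent the weight at a merged vertex by a loop carrying $\operatorname{diag}(\kappa_x)$, a matrix of norm at most $\kappa$. By (F3) and \eqref{eq:R}, the value of the configuration has modulus at most
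\[
\{n_1(1+CL^{-5})\}^{j-r}q^{r/2}(\kappa L^6)^r .
\]
All such configurations together contribute to $|N_j|$ at most
\[
Cn_1^j\sum_{r\ge2}\big(3\kappa L^8\sqrt q/n_1\big)^r\le Cn_1^jL^{16}/n .
\]

\medskip\noindent\textbf{Step 4: the variance at fixed $t$.}
For $j\ge2$, Step 3, \eqref{eq:contour} and \eqref{eq:second} give
\[
\E\Delta_j^2\le\frac{4\Pi_j}{j}+\frac{CL^{22}}{j^2n}.
\]
For $j=1$, \eqref{eq:cov} directly gives $\E\Delta_1^2\le\kappa\Pi_1$. Summing over $j$ and using \eqref{eq:Pi} and \eqref{eq:size}, we obtain
\begin{equation}\label{eq:pointwise}
\E\Delta(t)^2\le C\{\mathcal E(F)+L^{-1}\}\qquad\text{for }t\in I:=[1-L^{-5},1+L^{-5}].
\end{equation}

\medskip\noindent\textbf{Step 5: uniformity in $t$.}
The function $\Delta$ is a polynomial in $t$ of degree at most $L$. Let $\rho^2$ be the average of $\Delta^2$ over $I$. Expansion in Legendre polynomials gives $\sup_I|\Delta|\le(L+1)\rho$, and Markov's polynomial inequality gives $\sup_I|\Delta'|\le L^7\sup_I|\Delta|$. Therefore
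\[
\sup_{|t-1|\le2L^{-9}}|\Delta(t)|\le|\Delta(1)|+4\rho/L .
\]
Both $\E\Delta(1)^2$ and $\E\rho^2$ are bounded by \eqref{eq:pointwise}, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Replacing $K$ by $\min\{K,\lfloor\sqrt n\rfloor\}$ shrinks the model class and divides $\log(K+1)$ by at most $3$. So it suffices to prove the bound for $K\le\sqrt n$, with $14$ in place of $42$.

\medskip\noindent\textbf{Step 1: a signed measure.}
Let $N=\max\{1,\lfloor\log K/\log22\rfloor\}$, so that $N\ge\log(K+1)/7$. Define
\[
y_i=1-\frac\varepsilon4-\frac{(i-1)\varepsilon}{4N}\quad(1\le i\le N),\qquad\beta=\prod_iy_i\le e^{-N\varepsilon/4}.
\]
Consider the rational function
\[
f(\zeta)=\frac1{1-\beta^2}\Big(1-\beta\prod_{i=1}^N\frac{y_i-\zeta}{1-y_i\zeta}\Big).
\]
It has simple poles and vanishes at infinity. Hence $f(\zeta)=\sum_iw_i/(1-y_i\zeta)$, where
\[
w_i=\frac{\beta(1-y_i^2)}{y_i(1-\beta^2)}\prod_{k\ne i}\frac{y_iy_k-1}{y_i-y_k}.
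\]
The Blaschke product in $f$ equals $\beta$ at zero and has modulus one on the unit circle. Evaluation at zero and Parseval's identity give
\begin{equation}\label{eq:hardy}
\sum_iw_i=1,\qquad\sum_{k\ge0}\Big(\sum_iw_iy_i^k\Big)^2=\frac1{1-\beta^2}.
\end{equation}
Since $\beta\le y_i$, $0<1-y_iy_k\le\varepsilon$ and $1-\beta^2\ge\varepsilon/4$,
\[
\sum_i|w_i|\le4\sum_{i=1}^N\frac{(4N)^{N-1}}{(i-1)!\,(N-i)!}=\frac{4(8N)^{N-1}}{(N-1)!}\le22^N .
\]
If $N=1$, then $w_1=1$. In all cases, therefore, $\sum_i|w_i|\le K$.

Let $r_0=1+\varepsilon/4$, and call the numbers $\vartheta_i=y_i/r_0\ge1-\varepsilon$ the \emph{nodes}. Put $\rho=\sum_iw_i\delta_{\vartheta_i}$. Write its Jordan decomposition as $\rho_+-\rho_-$, where $\rho_-$ has mass $a\le K$. Then $\nu_1=\rho_+/(1+a)$ and $\nu_0=\{\rho_-+(K-a)\nu_1\}/K$ are probability measures on the nodes, and
\begin{equation}\label{eq:rho}
\rho=\nu_1+K(\nu_1-\nu_0).
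\end{equation}

\medskip\noindent\textbf{Step 2: changing one spike at a time.}
Let $\hat d$ have maximal error probability $\alpha$ over the Gaussian models in the class with $\mu=0$ and $\sigma=1$. Draw a uniformly random orthonormal frame $u_1,\dots,u_K$, and then centered Gaussian data with covariance
\[
I_p+\sqrt{p/n}\,\sum_{k=1}^K\theta_ku_ku_k^\top .
\]
Let $g_j(\theta)$ be the probability that $\hat d=K$ when $\theta_j=\theta$ and the other strengths are drawn independently, from $\nu_1$ for $k<j$ and from $\nu_0$ for $k>j$. At a node the true dimension is $K$, so $g_j\ge1-\alpha$. At $\theta=0$ it is $K-1$, so $g_j(0)\le\alpha$.

Since $\int g_j\,d\nu_1=\int g_{j+1}\,d\nu_0$, the sum $\sum_j\int g_j\,d(\nu_1-\nu_0)$ telescopes to a difference of two numbers in $[1-\alpha,1]$. By \eqref{eq:rho}, $K^{-1}\sum_j\int g_j\,d\rho\ge1-2\alpha$. Fix an index $j$ with
\begin{equation}\label{eq:hybrid}
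\int g_j\,d\rho\ge1-2\alpha .
\end{equation}

\medskip\noindent\textbf{Step 3: a second moment.}
We bound the same integral from above by a truncated second moment, a device used for spiked models by \citet{PWBM}. Condition on $(u_k,\theta_k)$ for $k\ne j$, on the coordinates of the data along these $u_k$, and on the randomization of $\hat d$. The law of these variables does not depend on $\theta_j$. With $p_0=p-K+1$, the remaining data form a $p_0\times n$ matrix distributed as
\[
X=Z+\sqrt\lambda\,uh^\top,\qquad\lambda=\theta_j\sqrt{p/n}.
\]
Here $Z$ and $h$ have i.i.d.\ standard normal entries, $u$ is uniform on the unit sphere of $\mathbb R^{p_0}$, and the three are independent.

Put $r=\sqrt{p/p_0}\,\|h\|^2/n$, so that $\lambda\|h\|^2=\theta_jr\sqrt{p_0n}$. As $K\le\sqrt n$ and $\varepsilon\ge n^{-1/4}$, the chi-squared tail bound gives $\Prob(r>r_0)\le e^{-\sqrt n/C}$. When $\theta_j=\theta$, the part of the law of $X$ coming from $\{r\le r_0\}$ has the following density with respect to the law of $Z$:
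\[
\mathcal L_\theta(X)=\E_{u,h}\big[1\{r\le r_0\}\exp(\sqrt\lambda\,u^\top Xh-\lambda\|h\|^2/2)\big].
\]
Let $\E_0$ denote expectation under $X=Z$. With $(\tilde u,\tilde h,\tilde r)$ an independent copy of $(u,h,r)$ and $\tilde\lambda=\tilde\theta\sqrt{p/n}$,
\[
\E_0\mathcal L_\theta\mathcal L_{\tilde\theta}
=\E\Big[1\{r,\tilde r\le r_0\}\exp\big\{(\lambda\tilde\lambda)^{1/2}(u^\top\tilde u)(h^\top\tilde h)\big\}\Big]
=\sum_{k\ge0}c_k(\theta\tilde\theta)^k ,
\]
because the odd powers in the exponential series have mean zero. The length and direction of $h$ are independent. The inner product of two independent uniform unit vectors in $\mathbb R^b$ has $2k$th moment at most $(2k-1)!!/b^k$. Hence
\[
0\le c_k\le r_0^{2k}\,\frac{\{(2k-1)!!\}^2}{(2k)!}\le r_0^{2k},
\]
and \eqref{eq:hardy} yields $\E_0(\sum_iw_i\mathcal L_{\vartheta_i})^2\le1/(1-\beta^2)$. Apply the Cauchy--Schwarz inequality to the product of $1\{\hat d=K\}$ and $\sum_iw_i\mathcal L_{\vartheta_i}$, averaging also over the conditioning variables. This gives
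\[
\int g_j\,d\rho\le\Big\{\frac{g_j(0)}{1-\beta^2}\Big\}^{1/2}+Ke^{-\sqrt n/C}
\le\Big(\frac\alpha{1-\beta^2}\Big)^{1/2}+o(1).
\]
If $\alpha\le1/4$, comparison with \eqref{eq:hybrid} gives $\alpha\ge(1-\beta^2)/5$ for large $n$. If $\alpha>1/4$, the same inequality is trivial. Finally, $\beta^2\le e^{-N\varepsilon/2}\le(K+1)^{-\varepsilon/14}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
Put $b=\sqrt s\le1/2$ and $\eta=\ell^{-2}$. We take $F_s=(1-G)^2$, where $G$ is built in three steps.

\medskip\noindent\textbf{Step 1: an analytic function of small energy.}
On the half-plane $\mathbb H=\{\Re w>-1/2\}$, define
\[
h(w)=\log\frac{w+1/b}{w+1},\qquad g(w)=\frac{e^{-bw}h(w)}{\log(1/b)},
\]
with the principal logarithm. The fraction inside the logarithm has positive real part and modulus between $1$ and $1+2/b$. Hence $|g|\le C$ on $\mathbb H$. Also $g(0)=1$, and $0\le g(w)\le e^{-bw}$ for $w\ge0$.

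We have $|h'(w)|\le\min\{|w+1|^{-1},b^{-1}|w+1|^{-2}\}$, so $\int_{\mathbb H}|h'|^2\le C\log(1/b)$. In the variable $y=b(w+1)$, which has positive real part, $h=\log\{1+(1-b)/y\}$. Thus $|h|^2\le C\min\{|y|^{-1},|y|^{-2}\}$, and
\[
\int_{\mathbb H}b^2|e^{-bw}h(w)|^2\le C\int_{\Re y>0}e^{-2\Re y}\min\{|y|^{-1},|y|^{-2}\}\le C .
\]
As $g'=e^{-bw}(h'-bh)/\log(1/b)$, we conclude that $\int_{\mathbb H}|g'|^2\le C/\log(1/s)$.

\medskip\noindent\textbf{Step 2: truncation.}
The map $w(\theta)=\theta/(1+2\eta-\theta)$ takes the disc $|\theta|<1+2\eta$ conformally onto $\mathbb H$. Let $H$ be the Taylor polynomial of degree $\ell^4$ of $g\circ w$ at zero. It is real, and $H(0)=1$. By conformal invariance of the energy integral,
\[
\mathcal E(H)\le\mathcal E(g\circ w)\le C/\log(1/s).
\]
The $k$th Taylor coefficient is at most $C(1+2\eta)^{-k}$ in modulus. For large $\ell$, it follows that
\[
|H-g\circ w|\le e^{-\ell^2/3}\ \text{ on }|\theta|\le1+\eta,\qquad
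|H|\le C\ell^4M^{\ell^4}\le e^{\ell^5/2}\ \text{ on }[1,M].
\]
If $\eta\le\varepsilon\le1/2$ and $1-\varepsilon\le\theta\le1+\eta$, then $w(\theta)\ge1/(6\varepsilon)$, and so
\begin{equation}\label{eq:H}
|H(\theta)|\le e^{-b/(6\varepsilon)}+e^{-\ell^2/3}.
\end{equation}

\medskip\noindent\textbf{Step 3: cutting off beyond $1+\eta$.}
Let $N=\ell^{26}$ and $u(x)=(x+2)/(M+3)$. For $-2\le x\le M+1$, put
\[
\varphi(x)=\Prob\big\{\operatorname{Bin}(N,u(x))\ge Nu(2+\eta^2/4)\big\}.
\]
This is a polynomial of degree at most $N$, with values in $[0,1]$ on that interval. Since $\eta^2/\{4(M+3)\}\ge\ell^{-10}/5$, Hoeffding's inequality gives $\varphi\le e^{-\ell^5}$ on $[-2,2]$ and $1-\varphi\le e^{-\ell^5}$ on $[2+\eta^2/2,M+1]$.

Following the classical construction of Faber polynomials, write
\[
\varphi(\theta+1/\theta)=\varphi_0+P(\theta)+P(1/\theta),
\]
where $P$ is a real polynomial of degree at most $N$ with $P(0)=0$. The number $\varphi_0$ and the coefficients of $P$ are Fourier coefficients of $x\mapsto\varphi(2\cos x)$, so they are at most $e^{-\ell^5}$ in modulus. Hence $|P|,|P'|\le N^2e^{-\ell^5}$ on the unit disc, and
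\[
|P(\theta)-\varphi(\theta+1/\theta)|\le(N+1)e^{-\ell^5}\qquad\text{for }1\le\theta\le M .
\]
In particular, $|1-P|\le2$ on $\mathcal K$. On $[1+\eta,M]$ we have $\theta+1/\theta\ge2+\eta^2/2$, so $|1-P|\le(N+2)e^{-\ell^5}$ there.

Now let $G=H(1-P)$. Then $G(0)=1$, $|G|\le2|H|$ on $\mathcal K$, and $|G|\le e^{-\ell^2}$ on $[1+\eta,M]$. Thus $|G|\le C$ on $\mathcal K$. From $G'=H'(1-P)-HP'$ and $s\ge1/\ell$, we get $\mathcal E(G)\le C/\log(1/s)$. The polynomial $F_s=(1-G)^2$ has degree at most $2(\ell^4+\ell^{26})\le L$ and satisfies (i). On $\mathcal K$ we have $|F_s'|\le C|G'|$ and $|F_s-1|\le C|G|$. The first bound gives (ii), and the second, with \eqref{eq:H}, gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Work on $\Omega_n$, and let $\mathcal I$ be the interval of $t$ in \eqref{eq:estimator}. By Lemma~\ref{lem:pilot}, $1\in\mathcal I\subset[1-2L^{-9},1+2L^{-9}]$.

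Suppose that $d\ge1$. Since $s\ge1/\ell$ and $\log(d+1)\le\ell$, we have $s/\log(d+1)\ge\ell^{-2}$. By \eqref{eq:intro} and Lemma~\ref{lem:pilot}, for $t\in\mathcal I$ the $d$ largest eigenvalues of $A(t)$ lie in $[1-\varepsilon,M]$, where $\varepsilon=C_1s/\log(d+1)$ for a constant $C_1\ge1$. As $s\to0$, we have $\varepsilon\in[\ell^{-2},1/2]$ for large $n$. By Lemma~\ref{lem:poly}(iii), the contribution of these eigenvalues to $\tr F_s(A(t))$ differs from $d$ by at most
\[
Cd\,(d+1)^{-1/(6C_1\sqrt s)}+Ce^{\ell-\ell^2/3}.
\]
For large $n$, this is at most $1/4$ for all $1\le d\le K$. For $d=0$ there is no such contribution.

The other eigenvalues contribute a nonnegative amount, which is zero at $t=1$. Therefore
\[
\Big|\min_{t\in\mathcal I}\tr F_s(A(t))-d\Big|\le\frac14 .
\]
It follows that $\hat d_n=d$ unless $\sup_{t\in\mathcal I}|T_{F_s}(t)-\tr F_s(A(t))|\ge1/4$. By Theorem~\ref{thm:variance}, Lemma~\ref{lem:poly} and Chebyshev's inequality,
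\[
\Prob(\hat d_n\ne d)\le C\ell^{-1/2}+C/\log(1/s)+C/L .
\]
Since $\log(1/s)\le\log\ell$, the right-hand side is at most $C/\log(1/s)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
If $s_n:=\varepsilon_n\log(K_n+1)\to0$, every model in the class has $d=0$ or satisfies \eqref{eq:intro}, and Theorem~\ref{thm:upper} applies. Otherwise $s_n\ge c>0$ along a subsequence. Along it, $\varepsilon_n\ge n^{-1/4}$ eventually, and Theorem~\ref{thm:lower} bounds the minimax error below by $(1-e^{-c/42})/5$, already in the Gaussian model with known $\mu$ and $\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
Take $K_n=\lceil\log n\rceil$ and $s_n=|1-\sqrt{n\gamma_p/p}|^{1/2}\to0$. If $\lambda_d\ge\sigma^2\sqrt{\gamma_p}$, then $\theta_d\ge1-s_n^2$. For fixed $d$, this implies \eqref{eq:intro} for large $n$, and Theorem~\ref{thm:upper} applies. The second claim is Corollary~\ref{cor:iff} with $\varepsilon_n=1-c\sqrt{n\gamma_p/p}\to1-c>0$.
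\end{proof}

\end{document}
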